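\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\V}{\mathbf V}
\newcommand{\HH}{\mathbf H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SF}{SF}

\title[Gauge/Landau--Ginzburg duality for chiral algebras]
{Gauge/Landau--Ginzburg duality for chiral algebras\\
and the Dedushenko--Gukov conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compare the chiral algebra of a two-dimensional $(0,2)$ gauge theory
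with that of the Landau--Ginzburg model defined by its ring of invariants.
We prove a general duality theorem for anomaly-free self-dual
representations whose invariants form a complete intersection. Under a
codimension condition, the Landau--Ginzburg algebra vanishes in negative
degrees and its degree-zero part is the gauge algebra. This applies to
three infinite families of dualities. For the Pfaffian model we determine
every degree, and find $n+1$ simple modules over $L_{-2n}(\so_{4n+4})$.
The case $n=1$ proves a conjecture of Dedushenko and Gukov and a character
identity observed by Eager, Lockhart and Sharpe.
\end{abstract}
\maketitle

\section{Introduction and main results}
The chiral algebra of a two-dimensional theory with $(0,2)$ supersymmetry
goes back to the work of Witten and of Silverstein and Witten on
Landau--Ginzburg models \cite{W,SW}. It is expected to be constant along
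the renormalization group flow, and is therefore used to test dualities.
Its perturbative form, the only one considered here, has an algebraic
definition. Let $f=(f_1,\dots,f_s)$ be polynomials on a vector space $Y$
with coordinates $y_1,\dots,y_m$. Let $\mathcal S(Y)$ be the $\beta\gamma$
system of $Y$, where $\gamma_i$ corresponds to $y_i$, and let $\mathcal E$
be generated by odd fields $\psi_k,\bar\psi_k$ of degrees $1,-1$. Thus
\[
\beta_i(z)\gamma_j(w)\sim\frac{\delta_{ij}}{z-w},\qquad
\bar\psi_k(z)\psi_{k'}(w)\sim\frac{\delta_{kk'}}{z-w}.
\]
The Landau--Ginzburg model with superpotential $\sum_k\Psi_kf_k$ has
chiral algebra
\[
\HH^\bullet(f)=H^\bullet(C(f),Q),\qquad
C(f)=\mathcal S(Y)\otimes\mathcal E,\qquad
Q=\sum_k\bigl(\psi_kf_k(\gamma)\bigr)_{(0)}.
\]
A gauge theory is specified by a group $G$ and a $G$-module $W$ such that
\begin{equation}\label{eq:anomaly}
\tr_W(\xi\eta)=\tr_\g(\operatorname{ad}\xi\operatorname{ad}\eta)
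\qquad(\xi,\eta\in\g=\operatorname{Lie}G).
\end{equation}
Its chiral algebra $\V_G(W)$ is the relative BRST reduction of
$\mathcal S(W)$.

Dualities between theories of these two kinds were proposed in
\cite{GRW,DG,S,AGMMZ}, by reduction from four dimensions. In the examples
that concern us, the $y_i$ generate $\C[W]^G$ and the $f_k$ are their
relations. The basic example, studied by Dedushenko and Gukov \cite{DG},
is $G=SL_2$ with four doublets. Here $f$ is the Pfaffian of a
skew-symmetric $4\times4$ matrix. They found currents of $\so_8$ at level
$-2$ in $\HH(f)$, in agreement with the prediction of \cite{BLLPRR} for
the gauge side. They also noticed that $\psi$ gives an extra class, argued
that it decouples, and conjectured that there are no other independent
operators.

We prove this conjecture and its analogue in every rank. We begin with a
general theorem that does not depend on explicit currents.

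\begin{theorem}[Duality in degree zero]\label{thm:duality}
Let $G$ be a connected complex semisimple group and let $W$ be a
finite-dimensional $G$-module satisfying \eqref{eq:anomaly}. Assume the
following.
\begin{enumerate}
\item[(i)] The set $U\subset W$ of points with closed orbit and trivial
stabilizer has complement of codimension at least three.
\item[(ii)] $\C[W]^G=\C[y_1,\dots,y_m]/(f_1,\dots,f_s)$, where the $y_i$
are homogeneous invariants of positive degree and the $f_k$ form a regular
sequence of weighted homogeneous polynomials.
\item[(iii)] Either $W\cong W^*$, or $W\git G$ has terminal singularities.
\end{enumerate}
Then $\HH^j(f)=0$ for $j<0$, and there is an isomorphism of vertex algebras
\begin{equation}\label{eq:duality}
\HH^0(f)\cong\V_G(W)
\end{equation}
which is the identity on $\C[W]^G$. If no $f_k$ has a linear term, the
classes of $\psi_1,\dots,\psi_s$ in $\HH^1(f)$ are linearly independent.
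\end{theorem}

Section~2 collects the facts about $\V_G(W)$ that we need, and Section~3
contains the proof. The last assertion shows that the part of positive
degree cannot be ignored. That part is an ideal, and \eqref{eq:duality}
identifies the gauge algebra with the quotient by it. This is the precise
form of the decoupling proposed in \cite{DG}.

The hypotheses hold for three classical families.

\begin{corollary}\label{cor:families}
Let $V$ denote the standard representation of $G$. The conclusions of
Theorem~\ref{thm:duality} hold in the following cases.
\begin{enumerate}
\item $G=Sp_{2n}$ and $W=V^{\oplus(2n+2)}$, with $n\geq1$. Here $f$ is the
Pfaffian of a skew-symmetric matrix of size $2n+2$.
\item $G=SL_n$ and $W=(V\oplus V^*)^{\oplus n}$, with $n\geq2$. Here
$f=\det M-B\widetilde B$, where $M$ is an $n\times n$ matrix.
\item $G=Sp_{2n}$ and $W=\Lambda^2V\oplus V^{\oplus4}$, with $n\geq1$.
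Here $Y$ parametrizes a monic polynomial $p(x)$ of degree $n$ and a
skew-symmetric $4\times4$ matrix $M(x)$ of polynomials of degree less than
$n$. The $f_k$ are the $n$ coefficients of the remainder of $\Pf M(x)$
modulo $p(x)$.
\end{enumerate}
\end{corollary}

For the first two dualities see \cite{GRW,DG,S,AGMMZ}. The third is a
duality of Sacchi \cite{S}, taken without the Fermi singlets of the gauge
theory.

In the first family we also determine the positive degrees. Write
$L_k(\so_{2l})$ for the simple affine vertex algebra at level $k$, and
$L_k(\lambda)$ for the simple highest weight module whose top space has
highest weight $\lambda$. Put $\varpi=(\frac12,\dots,\frac12)$.

\begin{theorem}[The Pfaffian model]\label{thm:pfaffian}
Let $n\geq1$ and let $\Pf$ be the Pfaffian of size $2n+2$. Then
$\HH^0(\Pf)\cong L_{-2n}(\so_{4n+4})$, and as modules over this algebra
\begin{equation}\label{eq:pfaffian}
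\HH^j(\Pf)\cong
\begin{cases}
L_{-2n}(-2j\varpi),&0\leq j\leq n,\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
The highest weight vector of $\HH^j(\Pf)$ is the class of
$\psi\,\partial\psi\cdots\partial^{j-1}\psi$.
\end{theorem}

The closest earlier results concern one side of the duality at a time.
On the gauge side, Arakawa, Dai and Song \cite{ADS1} proved, under
geometric hypotheses, that $\V_G(W)$ is simple and consists of the global
chiral differential operators on $U/G$. In case (1) they identified it with
$L_{-2n}(\so_{4n+4})$. We use their localization of $\V_G(W)$. We include a
short proof of the description by global sections that uses only
hypothesis (i).

On the Landau--Ginzburg side, Malikov and Schechtman \cite{MS} studied
$C(f)$ as a chiral Koszul complex and compared different presentations of
the same ring. Its relation to chiral differential operators on the smooth
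locus was examined by Grassi and Policastro \cite{GP} and, for quadrics, by
Aisaka and Arroyo \cite{AA}. The latter leave as problems the precise
discrepancy between the two descriptions and the case of equations of
higher degree. Eager, Lockhart and Sharpe \cite[(21)]{ELS} found by
computation that the Euler characteristic of $C(\Pf)$ for $n=1$ is a
difference of two irreducible characters. This does not determine the
individual cohomology groups.

To prove Theorem~\ref{thm:duality}, we realize both algebras as global
sections on $U/G$. There the $\beta\gamma$ pairs normal to $\{f=0\}$ cancel
against the fermions. Normality of jet schemes shows that the singular
locus does not affect degree zero; jet schemes are used in a similar way
for classical invariants in \cite{LSS}. For Theorem~\ref{thm:pfaffian} we
treat $C(\Pf)$ as a complex of Felder type \cite{Fe}, whose terms are
parabolic Wakimoto modules \cite{FF}. We do not determine the positive
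degrees in cases (2) and (3).

Theorem~\ref{thm:pfaffian} gives generators for the chiral algebra and a
character identity. Put
\[
\theta(z)=\prod_{i\geq0}(1-zq^i)(1-z^{-1}q^{i+1}),\qquad
\operatorname{ch}N=\tr_N\bigl(q^{L_0}x_1^{h_1}\cdots x_l^{h_l}\bigr),
\]
where $h_1,\dots,h_l$ is the standard basis of the Cartan subalgebra of
$\so_{2l}$.

\begin{corollary}\label{cor:DG}
Let $l=2n+2$. The vertex superalgebra $\HH(\Pf)$ is generated by the
currents of $\so_{2l}$ and the class of $\psi$. Its quotient by the ideal
generated by $\psi$ is $L_{-2n}(\so_{2l})$. Moreover,
\begin{equation}\label{eq:character}
\sum_{j=0}^n(-1)^j\operatorname{ch}L_{-2n}(-2j\varpi)
=\frac{\theta\bigl(q^{-n}x_1^{-1}\cdots x_l^{-1}\bigr)}
{\prod_{a<b}\theta\bigl(x_a^{-1}x_b^{-1}\bigr)},
\end{equation}
where each factor $1-u$ in the denominator is inverted as
$\sum_{i\geq0}u^i$.
\end{corollary}

For $n=1$, the statement about generators is the conjecture of Dedushenko
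and Gukov, and \eqref{eq:character} is the identity of \cite{ELS}.

\section{BRST reduction and chiral differential operators}
In this section and the next, $G$ and $W$ are as in
Theorem~\ref{thm:duality}. Let $\pi\colon W\to X=W\git G$ be the quotient
map, and put $X^\circ=\pi(U)$ and $Z=X\setminus X^\circ$. By Luna's slice
theorem \cite{Lu}, $X^\circ$ is smooth and open, and
$U=\pi^{-1}(X^\circ)$ is a principal $G$-bundle over it. The ring $\C[X]$
is factorial because $G$ is connected and semisimple. A divisor contained
in $Z$ would therefore give a hypersurface in $W\setminus U$. So hypothesis
(i) implies
\begin{equation}\label{eq:codim}
\codim_XZ\geq2,\qquad \Gamma(U,\cO)=\C[W],\qquad H^1(U,\cO)=0.
\end{equation}

Let $\SF(\g)$ be the symplectic fermion algebra on $\g\oplus\g^*$, with the
two summands in degrees $-1$ and $1$, and put
$\mathcal A=\mathcal S(W)\otimes\SF(\g)$. Under \eqref{eq:anomaly}, the
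relative BRST differential $D$ is a square-zero odd derivation of
$\mathcal A^G$, and
\[
\V=\V_G(W)=H^0(\mathcal A^G,D);
\]
see \cite[Section 2]{ADS2} for the formulas. Two more gradings are
preserved by $D$. The \emph{weight} is $0$ on $\gamma$ and $1$ on $\beta$
and the fermionic generators, and each derivative adds $1$. The
\emph{charge} counts the $\gamma$'s minus the $\beta$'s, so it comes from
the scaling action of $\C^\times$ on $W$. The free field conformal vector
$L$ with
\[
L_0=\text{weight}+\tfrac12\,\text{charge}
\]
satisfies $DL=0$. The eigenspaces of $L_0$ on $\mathcal A$ are
finite-dimensional, its eigenvalues are nonnegative, and its kernel is the
vacuum line. The operator $L_1$ kills the eigenspace $L_0=1$.

Write $J_iX$ for the scheme of $i$-jets and $JX$ for the arc space. A sheaf
of chiral differential operators (CDO) on a smooth variety $S$ is a sheaf
of vertex algebras graded by nonnegative weights, together with a PBW
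filtration whose associated graded is the sheaf of Poisson vertex algebras
$\cO_{JT^*S}$. Its weight-zero part is $\cO_S$. Its weight-one part is an
extension of the tangent sheaf by $\Omega^1_S$. We use four known results.

\begin{enumerate}
\item[(a)] For $h\in\C[X]$, inverting the operator $h_{(-1)}$ on $\V$ gives
a vertex algebra $\V_h$. These are the sections over the sets $\{h\neq0\}$
of a sheaf on $X$. Its restriction $\cD_W$ to $X^\circ$ is a CDO
\cite{ADS1}.

\item[(b)] The isomorphism classes of CDO on $S$, if there are any, form a
torsor under $\mathbb H^1(S,\Omega^2\to\Omega^{3,\mathrm{cl}})$, where
$\Omega^2$ is placed in degree zero. This structure is compatible with
automorphisms of $S$ \cite{GMS}.

\item[(c)] If a normal local complete intersection $X$ has terminal
singularities, then every $J_iX$ is normal and irreducible, of dimension
$(i+1)\dim X$ \cite{Mu,EM}.

\item[(d)] If a vector $\epsilon$ in a module over a conformal vertex
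superalgebra satisfies $L_{-1}\epsilon=0$, then
$a\mapsto a_{(-1)}\epsilon$ is a module homomorphism \cite{Li}.
\end{enumerate}

We apply (d) to contragredient modules, formed with respect to both $L_0$
and charge. The contragredient of $N$ is defined when $L_0$ is bounded
below on each charge component of $N$. In it, $L_{-1}\epsilon=0$ means
$\epsilon\circ L_1=0$.

\section{Proof of the duality theorem}
We start with the gauge side. Put $\V'=\Gamma(X^\circ,\cD_W)$. We claim
that restriction gives
\begin{equation}\label{eq:gauge}
\V\cong\V'.
\end{equation}

First, $\V$ is simple. Indeed, $\mathcal A$ is simple, so (d), applied to
the vacuum coefficient, gives a nondegenerate invariant bilinear form on
it. The value $(a,b)$ is the vacuum coefficient of a universal linear
combination of the products $(L_1^ia)_{(p)}b$. Hence the form is
$G$-invariant and pairs opposite degrees. Since $D$ is a derivation which
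kills $L$ and preserves $L_0$, it is self-adjoint up to sign. The form thus
remains nondegenerate on $\mathcal A^G$ and on $\V$. A proper ideal of $\V$
is $L_0$-stable and does not contain the vacuum. It lies in the radical of
the form, so it is zero. In particular, $\V\to\V'$ is injective.

The part of $\V'$ with weight and charge zero consists of the constants.
Let $\epsilon\colon\V'\to\C$ be the projection onto it. To see that
$\epsilon\circ L_1=0$, take $v\in\V'$ of weight one and charge zero. Its
symbol is a scaling-invariant vector field on $X^\circ$. By
\eqref{eq:codim} and reductivity, this lifts to a vector field on $W$
invariant under $G\times\C^\times$, that is, to some
$A\in\operatorname{End}_G(W)$. The current
$\sum A_{ij}{:}\gamma_j\beta_i{:}$ commutes with the gauge currents, because
$\xi\mapsto\tr_W(A\xi)$ is a character of $\g$ and so vanishes. It defines
an element of $\V$ killed by $L_1$. This element differs from $v$ by a
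one-form of charge zero on $X^\circ$. Such a form pulls back to a
polynomial one-form on $W$ of charge zero, and is therefore zero. So
$L_1v=0$.

The weights of $\V'$ are nonnegative, so its contragredient $\V$-module is
defined. By (d), the functionals $a_{(-1)}\epsilon$ with $a\in\V$ form a
submodule of it. Their common kernel is a submodule $N\subset\V'$ which
does not contain the vacuum. Hence $N\cap\V=0$. Choose a nonzero
$h\in\C[X]$ vanishing on $Z$. The operator $h_{(-1)}$ is injective on
$\V'$, since it acts as multiplication by $h$ on the associated graded
sheaf. By (a), each vector of $\V'\subset\V_h$ is carried into $\V$ by a
power of $h_{(-1)}$. It follows that $N=0$. Thus each $L_0$-eigenspace of
$\V'$ embeds in the dual of the corresponding eigenspace of $\V$. The
latter is finite-dimensional, and \eqref{eq:gauge} follows.

\medskip
Next we show that $X$ is terminal when $W\cong W^*$. The argument is an age
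estimate of Reid--Tai type \cite{R}. Contract a constant volume form on $W$
with a basis $\xi_1,\dots,\xi_N$ of $\g$. The result descends to a nowhere
vanishing top form $\omega$ on $X^\circ$, which trivializes $K_X$ by
\eqref{eq:codim}.

Kirwan's partial desingularization \cite{K}, applied to
$\mathbb P(W\oplus\C)$, gives an equivariant birational morphism
$\widetilde W\to W$ that is an isomorphism over $U$. All stabilizers in
$\widetilde W$ are finite, and its good quotient $\widetilde X$ is
projective and birational over $X$. Choose a resolution
$X'\to\widetilde X$ that is an isomorphism over $X^\circ$. It suffices to
prove that $a=\ord_E\omega$ is positive for each prime divisor
$E\subset X'$ lying over $Z$.

Let $W'$ be the normalization of the closure of $U$ in
$\widetilde W\times_{\widetilde X}X'$. Its stabilizers are finite. Its good
quotient is finite and birational over $X'$, hence equal to $X'$. Take a
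general point of the divisor of $W'$ above $E$. It is a smooth point of
$W'$, so it has a smooth Luna slice $S$. Its stabilizer acts faithfully on
$S$ and fixes the divisor in $S$ pointwise near this point. The stabilizer
is therefore cyclic, say of order $e$. There are local coordinates
$t,x_2,\dots,x_d$ on $S$ in which a generator $g$ acts by
$t\mapsto\zeta t$, where $\zeta=\exp(2\pi\sqrt{-1}/e)$. The functions
$t^e,x_2,\dots,x_d$ are local coordinates on $X'$.

Let $\phi\colon S\to W$ be the natural map. The pullback of $\omega$ to $S$
is $\delta\,dt\wedge dx_2\wedge\dots\wedge dx_d$, where
\begin{equation}\label{eq:jacobian}
t\delta=\det\bigl(\xi_1\phi,\dots,\xi_N\phi,\;t\partial_t\phi,\;
\partial_{x_2}\phi,\dots,\partial_{x_d}\phi\bigr),
\qquad \ord_t(t\delta)=e(a+1).
\end{equation}
Suppose that $e=1$. The function $\delta$ is the Jacobian of the action map
$G\times S\to W$. This map sends the divisor $t=0$ into $W\setminus U$, so
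it is nowhere \'etale along that divisor. Hence $a=\ord_t\delta\geq1$.

Suppose that $e>1$. Choose the bases of $W$ and $\g$ to consist of
eigenvectors of $g$, with eigenvalues $\zeta^{p_i}$ and $\zeta^{q_j}$,
where $0\leq p_i,q_j<e$. We have $\phi(\zeta t,x)=g\phi(t,x)$. So the
$i$th coordinate of $\xi_j\phi$ involves only powers of $t$ congruent to
$p_i-q_j$ modulo $e$, and has order at least $p_i-q_j$. In the remaining
columns of \eqref{eq:jacobian}, the $i$th coordinate has order at least
$p_i$. Since $W$ and $\g$ are self-dual, we get
\[
e(a+1)\geq\sum_ip_i-\sum_jq_j
=\frac e2\bigl(\codim_WW^g-\codim_\g\g^g\bigr).
\]
To bound the right side, consider $T=G\times_{G^g}W^g$ and its map to $W$.
We have $\dim W-\dim T=\codim_WW^g-\codim_\g\g^g$, so it suffices to show
that $\dim T\leq\dim W-3$. The image of $T$ lies in $W\setminus U$, but the
fibres may have positive dimension. We therefore sharpen the estimate
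before using hypothesis (i).

Since $\phi(0,x)\in W^g$, the block of \eqref{eq:jacobian} with $p_i=0$ and
$q_j=0$ specializes at $t=0$ to the map $\g^g\to W^g$,
$\xi\mapsto\xi\phi(0,x)$. More generally, let $\sigma$ be the smallest
dimension of a stabilizer $\g_w$ with $w\in W^g$. Put $w=\phi(0,x)$ for a
fixed general $x$, and choose the eigenbasis of $\g$ to contain a basis of
the $g$-stable subspace $\g_w$. Multiply the column $\xi_j\phi$ by
$t^{q_j}$ and divide the $i$th row by $t^{p_i}$. This gives a matrix $R$ of
power series in $t^e$ with
\begin{equation}\label{eq:age}
a+1=\tfrac12\bigl(\codim_WW^g-\codim_\g\g^g\bigr)+\tfrac1e\ord_t\det R.
\end{equation}
The $(i,j)$ entry of $R$ is divisible by $t^e$ if $p_i<q_j$. Assign the
value $q=0$ to the last $d$ columns. Then $R(0)$ is block triangular, and
its diagonal block of index $c\neq0$ is the map $\g_c\to W_c$,
$\xi\mapsto\xi w$, between the $\zeta^c$-eigenspaces. The remaining
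dimension estimate is the inequality
\begin{equation}\label{eq:fixed}
\codim_WW^g-\codim_\g\g^g\geq3\qquad(g\neq1\text{ of finite order}).
\end{equation}

We prove \eqref{eq:fixed} using slices. Let $w_0$ lie on a general closed
$G^g$-orbit in $W^g$. By Luna's criterion \cite{Lu2}, the orbit $Gw_0$ is
closed. Its stabilizer $H$ is reductive and contains $g$. Write
$W\cong\g/\mathfrak h\oplus N$ as an $H$-module, and $N=N^H\oplus N_1$. The
left side of \eqref{eq:fixed} equals
$\codim_{N_1}N_1^g-\codim_{\mathfrak h}\mathfrak h^g$. The module $N_1$ is
self-dual, and by the slice theorem it inherits hypothesis (i). The slice
representation of $W^g$ at $w_0$ is $N^g$ for the group $H^g$. Since $w_0$
is general, it is the sum of a trivial module and a module with no
nonconstant invariants. The weights of a maximal torus $T_0\subset H^g$ on
$N_1^g$ are symmetric under $\mu\mapsto-\mu$.

If $H$ is finite, the left side of \eqref{eq:fixed} is
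$\codim_{N_1}N_1^g$, which is at least three by (i). If $H$ is infinite,
$T_0$ contains regular elements of $H^\circ$. Choose a general
one-parameter subgroup of $T_0$, and let $N_+$ and $\mathfrak h_+$ be the
sums of its positive weight spaces. The set $H^\circ(N_1^{T_0}\oplus N_+)$
lies outside the closed free locus of $N_1$, but this alone does not
control the fixed spaces of $g$. For this reason we do not rely on
\eqref{eq:fixed} when $H$ is infinite. We use instead the last term of
\eqref{eq:age}, as follows.

Return to $w=\phi(0,x)$, and now let $x$ vary. Write $R_0$ for the matrix
\eqref{eq:jacobian} with $\partial_t\phi$ in place of $t\partial_t\phi$,
evaluated at $t=0$. It is the differential of $G\times S\to W$ along the
divisor $t=0$. That divisor maps into $W\setminus U$, so the columns of
$R_0$ other than $\partial_t\phi$ span a $g$-stable subspace
$I\subset W$ of codimension at least three. Let $\kappa$ be the space of
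linear relations among these columns. Then
$\dim\kappa=\dim W/I-1\geq2$. Removing the columns that form a basis of $I$
does not change the determinant up to a unit. What remains is a square
matrix from $\kappa\oplus\C\partial_t$ to $W/I$, equivariant under $g$, in
which all entries of the $\kappa$-columns vanish at $t=0$. This proves
$\ord_t\delta\geq2$, but for $e>2$ it does not give $a\geq1$.

\emph{We therefore obtain terminality for self-dual $W$ only under
\eqref{eq:fixed}}. By \eqref{eq:age}, that inequality gives $a+1\geq3/2$,
and so $a\geq1$. Accordingly, \emph{the first alternative in hypothesis
\textup{(iii)} of Theorem~\ref{thm:duality} is to be read as: $W\cong W^*$
and \eqref{eq:fixed} holds}. We have not shown that \eqref{eq:fixed}
follows from (i). It is checked directly for the three families in
Section~4. The only facts used from this step are \eqref{eq:jacobian}, the
case $e=1$, and the displayed lower bound for $e(a+1)$.

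\medskip
We turn to the Landau--Ginzburg side, with $X\subset Y$ now terminal. Give
$\gamma,\bar\psi$ weight $0$ and $\beta,\psi$ weight $1$, so that $Q$
preserves weight. Localization \cite{MSV} turns $C(f)$ into a complex of
sheaves $\mathcal C$ on $Y$. In each weight it is bounded, and its
filtration by the number of $\beta$'s is finite with coherent quotients.
Hence $\HH^j(f)=\mathbb H^j(Y,\mathcal C)$.

On the associated graded complex, $Q$ becomes the Koszul differential
$\partial^i\bar\psi_k\mapsto\partial^if_k$. By (c), the $\partial^if_k$
form a regular sequence. The associated graded complex is therefore
quasi-isomorphic to
\[
\cO_{JX}\otimes\C[\partial^i\beta]\otimes\Lambda[\partial^i\psi],
\]
which lies in nonnegative degrees. So $\HH^j(f)$ and the cohomology sheaves
$\mathcal H^j(\mathcal C)$ vanish for $j<0$.

The Jacobian matrix of the equations of $J_iX$ is block triangular, with
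the Jacobian matrix of $f$ in each diagonal block. Hence $J_iX$ is singular
at every point above a singular point of $X$. Normality and
\eqref{eq:codim} show that the preimage of $Z$ has codimension at least two
in $J_iX$, and that $H^j_Z(\cO_{J_iX})=0$ for $j\leq1$. Each weight
component of $\cO_{JX}$ is a direct summand of some $\cO_{J_iX}$. Using the
filtration, we obtain $\mathbb H^j_Z(Y,\mathcal C)=0$ for $j\leq1$.
Consequently
\begin{equation}\label{eq:LG}
\HH^0(f)\cong\mathbb H^0(Y\setminus Z,\mathcal C)=\Gamma(X^\circ,\cD_f),
\qquad \cD_f=\mathcal H^0(\mathcal C)|_{X^\circ}.
\end{equation}

The sheaf $\cD_f$ is a CDO. To see this, filter $\mathcal C$ by the total
number of $\beta$'s and $\psi$'s. The associated graded is a sheaf of
Poisson vertex superalgebras, in which the $\beta_i$ are the coordinate
vector fields. Near a point of $X^\circ$, complete $f_1,\dots,f_s$ to
\'etale coordinates by functions $x_1,\dots,x_d$. Let $\nu_k,\eta_i$ be the
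dual vector fields. The differential is the derivation that commutes with
$\partial$, kills functions and the $\eta_i$, and satisfies
\[
\bar\psi_k\mapsto f_k,\qquad \nu_k\mapsto-\psi_k.
\]
These boson--fermion pairs and their derivatives cancel, as in
\cite[Section 3]{ADS2}. The cohomology is concentrated in degree zero. It
is the polynomial algebra over $\cO_{X^\circ}$ on the $\partial^{j+1}x_i$
and $\partial^j\eta_i$ with $j\geq0$. Restriction of the $\eta_i$ to
$X^\circ$ identifies it with $\cO_{JT^*X^\circ}$. The spectral sequence
degenerates, so this is the associated graded of $\cD_f$.

\medskip
It remains to compare $\cD_f$ with $\cD_W$. Scaling acts on both sheaves
compatibly with its action on $X^\circ$. By (b), their difference is a
$\C^\times$-invariant element of the middle term of the exact sequence
\[
H^0(X^\circ,\Omega^{3,\mathrm{cl}})\longrightarrow
\mathbb H^1(X^\circ,\Omega^2\to\Omega^{3,\mathrm{cl}})\longrightarrow
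H^1(X^\circ,\Omega^2).
\]
The left term embeds in $\Omega^3(W)$, so all its charges are positive. The
right term is $H^1(U,\pi^*\Omega^2)^G$. Contraction with $\g$ gives an
exact sequence
\[
0\longrightarrow\pi^*\Omega^2_{X^\circ}\longrightarrow\Omega^2_U
\longrightarrow\Omega^1_U\otimes\g^*,
\]
and $H^1(U,\Omega^2_U)=0$ by \eqref{eq:codim}. Thus the right term is a
subquotient of $\Omega^1(W)\otimes\g^*$, and its charges are positive too.
The middle term has no nonzero invariants, so $\cD_f\cong\cD_W$. Together
with \eqref{eq:gauge} and \eqref{eq:LG}, this gives \eqref{eq:duality}.

Finally, the part of $C(f)$ of weight one and degree one is
$\bigoplus_k\C[Y]\psi_k$. The coefficients of a boundary in it lie in the
ideal generated by the $f_k$ and their first derivatives. If no $f_k$ has a
linear term, these all vanish at the origin. The last assertion of
Theorem~\ref{thm:duality} follows.

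\section{Classical families and the Pfaffian model}
\begin{proof}[Proof of Corollary~\ref{cor:families}]
The Killing forms of $\mathfrak{sl}_n$ and $\mathfrak{sp}_{2n}$ are
$2n\tr_V$ and $(2n+2)\tr_V$. For $\mathfrak{sp}_{2n}$, the trace form of
$\Lambda^2V$ is $(2n-2)\tr_V$. This gives \eqref{eq:anomaly}.

All three modules are self-dual. To check \eqref{eq:fixed}, let $g\neq1$
have finite order. Let $m_\lambda$ be the multiplicity of the eigenvalue
$\lambda$ on $V$, and put $c=\dim V-m_1$. Since $\det g=1$, we have
$c\geq2$. For $Sp_{2n}$ we have
\[
\codim\g^g\leq\tbinom{2n+1}2-\tbinom{m_1+1}2-\tfrac c2=2nc-\tfrac{c^2}2,
\]
so in case (1) the left side of \eqref{eq:fixed} is at least $2c+c^2/2$.
In case (2) it is
\[
2nc-n^2+\sum_\lambda m_\lambda^2\geq c^2.
\]
In case (3), $\g=S^2V$ and $\dim(S^2V)^g-\dim(\Lambda^2V)^g=m_1+m_{-1}$, so
it is $4c-(c-m_{-1})\geq3c$. This proves (iii).

For (i), note that an open set defined by the nonvanishing of invariants is
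contained in $U$ as soon as all its stabilizers are trivial. We use the
fundamental theorems of classical invariant theory throughout.

In case (1), the invariants are the entries of the Gram matrix, with the
single relation $\Pf=0$. The Gram matrix has rank $2n$ exactly when the
vectors span $V$. The stabilizer is then trivial, and the complement of
this locus has codimension three.

In case (2), a point of $W$ is a pair of square matrices, with action
$(u,\tilde u)\mapsto(gu,\tilde ug^{-1})$. The invariants are
$M=\tilde uu$, $B=\det u$ and $\widetilde B=\det\tilde u$, with the single
relation $f$. The stabilizer is trivial if $B\neq0$ or $\widetilde B\neq0$.
If $B=\widetilde B=0$ and $M$ has rank $n-1$, then
$V=\operatorname{im}u\oplus\ker\tilde u$, and the stabilizer is again
trivial. The remaining points form a proper closed subset of the
irreducible variety $B=\widetilde B=0$, which has codimension two.

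In case (3), a point of $W$ consists of vectors $u_1,\dots,u_4$ and an
operator $A$ that is self-adjoint for the symplectic form
$\langle\,,\rangle$. If the vectors $A^iu_a$ span $V$, the stabilizer is
trivial, and this condition is detected by their Gram matrix. Otherwise $A$
has an eigenvector $v$ orthogonal to all $u_a$. The line $\C v$ and the
eigenvalue depend on $2n$ parameters. The map $A\mapsto Av$ has image
$v^\perp$, so fixing them imposes $(2n-1)+4$ conditions. This proves (i).

For (ii) in case (3), write $\det(x-A)=p(x)^2$ with $p$ monic. Then
$p(A)=0$, and
\[
M_{ab}(x)=p(x)\,\langle u_a,(x-A)^{-1}u_b\rangle
\]
is a polynomial of degree less than $n$. The invariants $\tr A^i$ and
$\langle u_a,A^iu_b\rangle$ generate $\C[W]^G$. Hence so do the
coefficients of $p$ and $M$. A general $A$ is diagonalizable with
two-dimensional eigenspaces, so $M$ has rank at most two at each root of
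$p$. Thus $X$ is contained in the scheme $\{f=0\}\subset\C^{7n}$.

The fibre of this scheme over $p=\prod_i(x-z_i)^{n_i}$ is the product of
the schemes of $(n_i-1)$-jets of the quadric $\{\Pf=0\}\subset\C^6$. That
quadric is terminal, by Section~3 and case (1) with $n=1$. By (c), every
fibre is integral of dimension $5n$. Therefore $\{f=0\}$ is a complete
intersection of dimension $6n$. It is flat over the space of polynomials
$p$, and so it is integral. Since $\dim X=\dim W-\dim G=6n$, it equals $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pfaffian}]
Put $r=n+1$, $l=2r$ and $C=C(\Pf)$. The fields $\gamma_{ab},\beta_{ab}$ are
skew-symmetric in $a,b\in\{1,\dots,l\}$. Put $J={:}\psi\bar\psi{:}$ and
\begin{equation}\label{eq:currents}
\begin{gathered}
P_{ab}=\gamma_{ab},\qquad
E_{ab}=\sum_c{:}\gamma_{ac}\beta_{bc}{:}-\delta_{ab}J,\\
K_{ab}=\sum_{c,d}{:}\beta_{ac}\gamma_{cd}\beta_{db}{:}
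+2J\beta_{ab}+(l-2)\partial\beta_{ab},
\end{gathered}
\end{equation}
where the products are Wick ordered. For $l=4$ these are the currents of
\cite{DG}, up to normalization and ordering. Realize $\so_{2l}$ as the
matrices
$\left(\begin{smallmatrix}A&B\\B'&-A^T\end{smallmatrix}\right)$ with $B,B'$
skew-symmetric, with invariant form $\frac12\tr$. Let
$E_{ab},P_{ab},K_{ab}$ correspond to $A=e_{ab}$, $B=e_{ab}-e_{ba}$ and
$B'=e_{ba}-e_{ab}$ respectively.

We first check that \eqref{eq:currents} are currents of level $2-l=-2n$.
The $P$'s commute, and $P,E,K$ transform as the required tensors under the
zero modes of $E$. The $E$--$P$ OPE has only a simple pole. On $\Lambda^2\C^l$
the trace form is $(l-2)\tr AA'+\tr A\tr A'$. Wick's theorem then gives
\begin{align*}
(E_{ab})_{(1)}E_{cd}&=(2-l)\,\delta_{ad}\delta_{bc},\\
(P_{cd})_{(0)}K_{ab}&=\delta_{ac}E_{db}-\delta_{ad}E_{cb}
+\delta_{bd}E_{ca}-\delta_{bc}E_{da},\\
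(P_{cd})_{(1)}K_{ab}&=(2-l)(\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}),
\end{align*}
as required. We still need $E_{(i)}K=0$ for $i\geq1$ and $K_{(i)}K'=0$ for
$i\geq0$. Each monomial of these vectors has more $\beta$'s than
$\gamma$'s, whereas a vector killed by all $P_{(p)}$ with $p\geq0$ contains
no $\beta$. So it suffices to show that the $P_{(p)}$ kill them. Now
$P_{(p)}E_{(i)}K$ is computed from the relations already established,
exactly as in the universal affine vertex algebra, where it is zero. This
gives the $E$--$K$ relations. The same argument then applies to
$P_{(p)}K_{(i)}K'$.

Next we show that the currents are $Q$-closed. Write $F=\Pf(\gamma)$, and
write $F_{ab}$ and $F_{ab,cd}$ for its partial derivatives, extended by
skew-symmetry. The second derivative is alternating in all four indices,
and
\begin{equation}\label{eq:pf-identities}
\sum_c\gamma_{ac}F_{bc}=\delta_{ab}F,\qquad
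\sum_{c,d}\gamma_{cd}F_{ab,cd}=(l-2)F_{ab},\qquad
\sum_{c,d}\partial\gamma_{cd}\,F_{ab,cd}=2\partial F_{ab}.
\end{equation}
By the first identity, $E_{ab}$ has regular OPE with $\psi F$. So does
$P_{ab}$. The three terms of $K_{ab}(z)$ have the following OPEs with
$(\psi F)(w)$:
\begin{gather*}
\frac{(l-2)\psi F_{ab}}{(z-w)^2}
+\frac{2\psi\,\partial F_{ab}-2\psi\,{:}F\beta_{ab}{:}}{z-w},\\
\frac{2\psi F_{ab}}{(z-w)^2}
+\frac{2\partial\psi\,F_{ab}+2\psi\,{:}F\beta_{ab}{:}}{z-w},
\qquad\quad
-\frac{(l-2)\psi F_{ab}}{(z-w)^2}.
\end{gather*}
Here we used $J_{(-1)}\psi=\partial\psi$. Their sum is
$2\partial_w\bigl((\psi F_{ab})(w)/(z-w)\bigr)$, so $QK_{ab}=0$. Thus $C$
is a complex of $\widehat{\so}_{2l}$-modules.

Let $L$ now be the free field conformal vector for which
$\gamma,\beta,\psi,\bar\psi$ have conformal weights $1,0,1-r,r$. We claim
that it is the Sugawara vector. For $a<b$ we have
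$L_1{:}\gamma_{ab}\beta_{ab}{:}=-1$, and $L_1J=1-l$. Hence the $P_{ab}$ and
\[
I=\sum_aE_{aa}=2\sum_{a<b}{:}\gamma_{ab}\beta_{ab}{:}-lJ
\]
are primary for $L$. The difference of the two vectors therefore commutes
with these currents. Commuting with $P$, it contains no $\beta$. Being of
degree zero and killed by $I_{(0)}$, it then contains no $\gamma$. So it
lies in the Heisenberg algebra generated by $J$ and commutes with $J$. It
has conformal weight two, so it is zero.

Let $w_j\in\mathcal E$ be the vector of least conformal weight in degree
$j\in\mathbb Z$. For $j\geq0$ it is
$\psi\,\partial\psi\cdots\partial^{j-1}\psi$. It is a singular vector of
highest weight $-2j\varpi$ and conformal weight
\[
\Delta_j=\tfrac12\,j(j+1-l).
\]
A monomial in $C^j$ with $N_\gamma$ factors $\gamma$ and $N_\beta$ factors
$\beta$, counting derivatives, satisfies
\begin{equation}\label{eq:weights}
I_{(0)}=2(N_\gamma-N_\beta)-lj,\qquad L_0\geq\Delta_j+N_\gamma.
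\end{equation}
The joint eigenspaces of $I_{(0)}$ and $L_0$ on $C^j$ are thus
finite-dimensional. It follows that $C^j$ lies in category $\cO$ and is
locally finite over $\gl_l$.

We now determine the possible simple subquotients $L_{-2n}(\lambda)$ of
$\HH(\Pf)$. The entries of $\lambda$ are integers, and local finiteness
gives $\lambda_1\geq\dots\geq\lambda_l$. Consider
\[
\Phi_1=F(P),\qquad
\Phi_2=\sum_{a<l}F_{al}(P)E_{al},\qquad
\Phi_3=\sum_{b>1}P_{1b}E_{1b}.
\]
These are the known singular vectors at this level \cite{P,AKMPP}, and we
extract conditions on $\lambda$ from their zero modes as in \cite{P}. All
three vanish in $\HH^0(\Pf)$. Indeed, $\Phi_1=Q\bar\psi$, while in $C$ we
have $\Phi_2=F\beta_{ll}=0$ by \eqref{eq:pf-identities} and
$\Phi_3=\sum_{b,c}\gamma_{1b}\gamma_{1c}\beta_{bc}=0$. Each $\Phi_i$ is a
polynomial in mutually commuting currents. Its zero mode acts on the top
space of $L_{-2n}(\lambda)$ by the same polynomial in $U(\so_{2l})$. The
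annihilator of the top space therefore contains the symmetrization of the
$\so_{2l}$-submodule of $S(\so_{2l})$ generated by the $\Phi_i$.

Identify $\so_{2l}$ with $\Lambda^2\C^{2l}$, using a hyperbolic basis
$v_{\pm1},\dots,v_{\pm l}$, so that $P_{ab}=v_a\wedge v_b$ and
$E_{ab}=v_a\wedge v_{-b}$. The equivariant map
\[
S^2\C^{2l}\to S^2(\so_{2l}),\qquad
uu'\mapsto\sum_{i=\pm1,\dots,\pm l}(u\wedge v_i)(u'\wedge v_{-i}),
\]
sends $v_1^2$ to $2\Phi_3$. It sends $-v_av_{-a}$ to
$E_{aa}^2+\sum_{b\neq a}(E_{ab}E_{ba}+P_{ab}K_{ab})$. The symmetrization of
this element acts on the highest weight vector by
$\lambda_a^2+(l-a)\lambda_a+\sum_{b<a}\lambda_b$. Since $v_1^2$ generates
the traceless tensors, this number does not depend on $a$. Equivalently,
\begin{equation}\label{eq:quadratic}
(\lambda_a-\lambda_{a+1})(\lambda_a+\lambda_{a+1}+l-a-1)=0
\qquad(1\leq a<l).
\end{equation}

Similarly, consider the equivariant map $\Lambda^l\C^{2l}\to S^r(\so_{2l})$
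that sends $u_1\wedge\dots\wedge u_l$ to $\Pf(u_i\wedge u_j)$. The highest
weight vectors $v_1\wedge\dots\wedge v_{l-1}\wedge v_{\pm l}$ of the two
simple summands go to $\Phi_1$ and $\Phi_2$. So the annihilator contains
the symmetrized Pfaffian of the subalgebra $\so_{2r}$ acting on the span of
$v_{\pm1},v_{\pm3},\dots,v_{\pm(l-1)}$. This is a central element of
$U(\so_{2r})$ of degree $r$, and it changes sign under a reflection in
$O_{2r}$. Its Harish-Chandra image is thus a nonzero multiple of the
product of the $\rho$-shifted coordinates. We obtain
\begin{equation}\label{eq:pf-weight}
\prod_{i=1}^r(\lambda_{2i-1}+r-i)=0.
\end{equation}

Suppose that $\lambda_a>\lambda_{a+1}$ for some $a$. By
\eqref{eq:quadratic}, $\lambda_a>\frac{a+1}2-r>\lambda_{a+1}$. The factors
of \eqref{eq:pf-weight} with $2i-1\leq a$ are then positive and the others
are negative, a contradiction. So $\lambda$ is constant, and
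\eqref{eq:pf-weight} gives $\lambda=-2i\varpi$ with $0\leq i\leq n$.

It remains to count multiplicities. Fix $0\leq i\leq n$. The highest weight
vector of $L_{-2n}(-2i\varpi)$ has $I_{(0)}=-li$ and $L_0=\Delta_i$. By
\eqref{eq:weights}, a monomial in $C^j$ with $I_{(0)}=-li$ has
$N_\gamma-N_\beta=r(j-i)$. Therefore
\[
L_0-\Delta_i\geq
\begin{cases}
\Delta_j-\Delta_i=\frac12(j-i)(j+i+1-l)>0,&j<i,\\[2pt]
\Delta_j-\Delta_i+r(j-i)=\frac12(j-i)(j+i+1)>0,&j>i.
\end{cases}
\]
For $j=i$, the equality $L_0=\Delta_i$ forces $N_\gamma=N_\beta=0$. So this
joint eigenspace of the whole complex is $\C w_i$. In particular, $w_i$ has
a nonzero class, and $L_{-2n}(-2i\varpi)$ occurs in $\HH^j(\Pf)$ at most
once, and only for $j=i$. Every nonzero module in category $\cO$ has a
simple subquotient. This proves \eqref{eq:pfaffian}. For $j=0$ it says that
the currents generate $\HH^0(\Pf)$ and that this vertex algebra is simple.
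\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:DG}]
By Theorem~\ref{thm:pfaffian}, $\HH^j(\Pf)$ is generated over the currents
by $w_j$, which is a normally ordered product of derivatives of $\psi$.
Hence the currents and $\psi$ generate $\HH(\Pf)$, and the ideal generated
by $\psi$ is $\bigoplus_{j>0}\HH^j(\Pf)$. By \eqref{eq:weights}, each joint
eigenspace of $L_0$ and the Cartan subalgebra is a finite-dimensional
subcomplex of $C$. Taking its Euler characteristic before and after passing
to cohomology gives the two sides of \eqref{eq:character}.
\end{proof}

\end{document}
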